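\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pB}{\mathcal{B}}
\newcommand{\pC}{\mathcal{C}}
\newcommand{\pF}{\mathcal{F}}
\newcommand{\pI}{\mathcal{I}}
\newcommand{\pS}{\mathcal{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\QSn}[1]{\mathfrak{S}_{#1}}
\newcommand{\QAut}[2]{\mathfrak{Aut}_{#1}(#2)}
\newcommand{\ol}{\overline}
\newcommand{\bigast}{\mathop{\mbox{\Large$\ast$}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
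\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{A classification of the quantum symmetries of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corey, Joswig, Schanz, Wack and Weber attached quantum automorphism groups to the bases and to the circuits of a matroid, and compared the two for certain simple matroids of rank $3$. We determine both quantum groups for all matroids. This gives necessary and sufficient conditions for either one to contain the other, and it shows that their commutativity is decidable. We also prove that the associated notions of quantum isomorphism coincide with isomorphism, and that the incidence graph of a finite projective plane has no quantum symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Wang's quantum symmetric group $\QSn{E}$ \cite{Wang} is a noncommutative version of the algebra of functions on the permutations of a finite set $E$. A combinatorial structure on $E$ singles out a subgroup of $\QSn{E}$, and the structure is said to have quantum symmetry if this subgroup is noncommutative. For graphs, such subgroups were introduced by Bichon \cite{Bichon03} and Banica \cite{Banica}. They can be very complicated: van Dobben de Bruyn and Slofstra \cite{DS} showed that it is undecidable whether a graph has quantum symmetry.

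Corey, Joswig, Schanz, Wack and Weber \cite{CJSWW} defined four quantum automorphism groups of a matroid $\sM$, using its independent sets, bases, flats and circuits. Their main theorem states that
\begin{equation}\label{eq:known}
C(\Aut(\sM))=\QAut{\pF}{\sM}\leq\QAut{\pB}{\sM}=\QAut{\pI}{\sM}
\end{equation}
for every $\sM$, and that
\begin{equation}\label{eq:chain}
C(\Aut(\sM))=\QAut{\pF}{\sM}\leq\QAut{\pC}{\sM}\leq\QAut{\pB}{\sM}=\QAut{\pI}{\sM}
\end{equation}
if $\sM$ is simple of rank $3$ and is not covered by the three lines of a triangle. They also described $\QAut{\pB}{\sM}$ in ranks $1$ and $2$, proved that it is commutative when the girth is at least $4$, and treated many small matroids with Gr\"obner bases. They asked whether commutativity of $\QAut{\pB}{\sM}$ or $\QAut{\pC}{\sM}$ is decidable \cite[Question~7.3]{CJSWW}. Later, Corey, Schmidt and Wack \cite{CSW} introduced a different family of quantizations by means of nonlocal games. We know of no improvement of \eqref{eq:chain} in the literature.

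Here we determine $\QAut{\pB}{\sM}$ and $\QAut{\pC}{\sM}$ for every matroid. Let $\Lambda$ be the set of loops of $\sM$, and put $\sM^\circ=\sM\setminus\Lambda$. The parallel classes of $\sM^\circ$ are its \emph{points}, and $W(\sM)$ denotes the group of permutations of the points induced by automorphisms. The \emph{core} of $\sM$ is
\begin{equation}\label{eq:core}
\fK(\sM)=\QSn{\Lambda}\ast\Big(C(W(\sM))\otimes\bigast_{P\text{ a point}}\QSn{P}\Big).
\end{equation}
Two elements are \emph{clones} if their transposition is an automorphism. Now let $\sigma,\tau\in\Aut(\sM^\circ)$, where $\sigma$ is not the identity and $\tau$ sends some point to a different point. We call the pair $(\sigma,\tau)$
\begin{itemize}
\item \emph{separated} if no connected component contains both an element moved by $\sigma$ and an element moved by $\tau$;
\item \emph{perspective} if $\sigma$ is a transposition $(a\;b)$, the map $\tau$ fixes $a$ and $b$, and $\rank\{a,b,e,\tau(e)\}\leq2$ for every $e$ moved by $\tau$.
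\end{itemize}

\begin{theorem*}
For every matroid $\sM$ we have $\QAut{\pB}{\sM}\cap\QAut{\pC}{\sM}=\fK(\sM)$. Moreover:
\begin{enumerate}
\item The chain \eqref{eq:chain} holds if and only if $\sM^\circ$ has no separated pair. In particular, it holds for every connected matroid and for every simple matroid of rank $3$.
\item We have $\QAut{\pB}{\sM}\leq\QAut{\pC}{\sM}$ if and only if $\sM^\circ$ has no perspective pair.
\item If $\sM$ is simple, then $\QAut{\pB}{\sM}$ is noncommutative if and only if some line contains four elements that are pairwise clones.
\item If $\sM$ is simple and either connected or of rank $3$, then $\QAut{\pC}{\sM}=C(\Aut(\sM))$.
\end{enumerate}
\end{theorem*}

The quantum groups themselves are given in Theorems \ref{thm:simple}, \ref{thm:bases} and \ref{thm:circuits}. Corollary \ref{cor:comm} lists the commutative cases, which answers the decidability question affirmatively. The key step is Lemma \ref{lem:long}, which uses projection from a point to show that lines with at least three points are permuted classically.

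In \S\ref{sec:iso} we turn to quantum isomorphisms. The notions attached to $\QAut{\pI}{\sM}$ and $\QAut{\pC}{\sM}$ turn out to be ordinary isomorphism. In rank at least $2$, the same holds for the games of \cite{CSW} played with independent sets, bases, circuits, flats or hyperplanes. Finally, we show that incidence graphs of finite projective planes have no quantum symmetry.

Several tools come from earlier work. Proving commutativity through the vanishing of products $u_{ax}u_{by}u_{az}$ is a method of Schmidt \cite{SchmidtDT} that is also used in \cite{CJSWW}. The matrices in Lemma \ref{lem:model} are those of Schmidt's disjoint automorphism criterion \cite{SchmidtFC}. The coordinates in Lemma \ref{lem:partition}(3) are those of Bichon's free wreath product \cite{Bichon04} and its inhomogeneous version \cite{DFKRZ}.

\subsection*{Conventions and notation}
Algebras are unital and defined over $\C$, and $\ast$ denotes their free product. As in \cite{CJSWW}, a quantum permutation group $\fG$ on $E$ is a quotient of $\QSn{E}$, and $\fG_1\leq\fG_2$ means that the ideal of $\fG_1$ contains that of $\fG_2$. The intersection $\fG_1\cap\fG_2$ is defined by the sum of the two ideals. Our descriptions specify the generators $u_{ax}$, so they also determine the involution and the coproduct. We allow empty ground sets, with $\QSn{\emptyset}=\C$.

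\section{Matroids and their automorphism groups}

Our reference for matroids is \cite{Oxley}, from which we need two facts about circuits. The first is \emph{strong elimination}: given circuits $C,D$ and elements $t\in C\cap D$ and $y\in C\setminus D$, some circuit contains $y$ and lies in $(C\cup D)\setminus\{t\}$. The second is that being equal or lying in a common circuit is an equivalence relation. Its classes are the \emph{components}.

Following \cite{CJSWW}, a tuple is \emph{independent} if its entries are distinct and form an independent set. All other tuples are \emph{dependent}. A \emph{circuit tuple} is either a list of the elements of a circuit without repetition, or a pair $(a,a)$ with $a$ not a loop.

Suppose that $\sM$ is loopless. Its simplification $\ol\sM$ has the points of $\sM$ as ground set, and we identify the flats of the two matroids. The \emph{weight} of a point is its cardinality. Thus $W(\sM)$ is the group of weight-preserving automorphisms of $\ol\sM$. Each of them lifts to an automorphism of $\sM$ that is the identity on every fixed point. A tuple $A$ is independent, or a circuit tuple, if and only if the tuple $\ol A$ of its points is so in $\ol\sM$.

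Now suppose that $\sM$ is simple. A \emph{line} is a flat of rank $2$, and it is \emph{long} if it has at least three elements. An independent set $S$ \emph{distinguishes} $a$ and $b$ if it contains neither of them and $\cl(S)$ contains exactly one of them. Distinct elements are clones if and only if no set distinguishes them. See \cite{GOVW} for more on clones.

Write $a\approx b$ if $a=b$, or if $a$ and $b$ are clones that span a long line $L$. In the latter case the whole clone class of $a$ lies on $L$. Indeed, let $c$ be a third element of $L$, and let $b'\notin\{a,b,c\}$ be in the clone class. The transposition $(b\;b')$ sends the circuit $\{a,b,c\}$ to $\{a,b',c\}$, so $b'\in L$. Hence $\approx$ is an equivalence relation, and we call its classes \emph{blocks}. Blocks have rank at most $2$, and every permutation that preserves each block is an automorphism. We denote by $H(\sM)$ the group of permutations of the blocks induced by $\Aut(\sM)$.

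\section{Quantum permutation groups}

A matrix $u=(u_{ax})_{a\in E,\,x\in E'}$ over an algebra $R$ is \emph{magic} if every row and every column consists of pairwise orthogonal idempotents with sum $1$. Summing all entries shows that $|E|=|E'|$ if $R\neq0$. The algebra $\QSn{E}$ is the universal one generated by a magic $E\times E$ matrix. It is commutative if and only if $|E|\leq3$.

For tuples of equal length put $u_{AB}=u_{a_1b_1}\cdots u_{a_kb_k}$. Then $\sum_Bu_{AB}=1=\sum_Au_{AB}$. We call an element \emph{central} if it commutes with all entries of $u$, and a matrix central if all its entries are. If $(e_i)$ are orthogonal idempotents with sum $1$, then
\begin{equation}\label{eq:test}
e_ife_j=0\text{ for all }i\neq j\quad\Longrightarrow\quad e_if=e_ife_i=fe_i\text{ for all }i.
\end{equation}

Given partitions of $E$ and $E'$, we say that $u$ \emph{respects} them if $u_{ax}u_{by}=0$ whenever exactly one of the pairs $a,b$ and $x,y$ lies in a single class.

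\begin{lemma}\label{lem:partition}
Let $u$ be a magic matrix that respects partitions of $E$ and $E'$.
\begin{enumerate}
\item For classes $X\ni a$ and $Y\ni x$, the element $q_{XY}=\sum_{y\in Y}u_{ay}=\sum_{b\in X}u_{bx}$ depends only on $X$ and $Y$. The \emph{quotient} $q=(q_{XY})$ is magic, and $q_{XY}$ commutes with the rows of $u$ indexed by $X$. The $X\times Y$ submatrix of $u$ is magic over $q_{XY}Rq_{XY}$. In particular, $q_{XY}=0$ if $|X|\neq|Y|$.
\item Suppose that $q$ is central. For a bijection $\beta$ between the two sets of classes, put $q_\beta=\prod_Xq_{X\beta(X)}$. These are orthogonal idempotents with sum $1$. If $q_\beta\neq0$, then $\beta$ is induced by a bijection $\varphi\colon E\to E'$, and for every tuple $A$ there is a tuple $B$ such that $u_{AB}\neq0$ and each $b_i$ lies in the class of $\varphi(a_i)$.
\item Suppose that the two partitioned sets coincide, and number each class $X$ as $(X,1),\dots,(X,|X|)$. Then
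\begin{equation}\label{eq:wreath}
u_{(X,i),(Y,j)}=g^X_{ij}\,q_{XY}\qquad(|X|=|Y|),
\end{equation}
where $g^X_{ij}=\sum_{|Y|=|X|}u_{(X,i),(Y,j)}$ defines a magic matrix $g^X$ that commutes with row $X$ of $q$. Conversely, any magic matrices $q$ and $g^X$ with this commutation property, and with $q_{XY}=0$ for $|X|\neq|Y|$, arise in this way from a unique $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\sum_{y\in Y}u_{ay}$ and $s=\sum_{b\in X}u_{bx}$. Since $u$ respects the partitions, $r=r\sum_{b\in E}u_{bx}=rs$ and $s=\sum_{y\in E'}u_{ay}s=rs$. So $r=s$, and the rest of (1) follows from these two expressions for $q_{XY}$.

For (2), expand $1=\prod_X\sum_Yq_{XY}$. The column relations of $q$ kill the terms that do not come from bijections. If $q_\beta\neq0$, then $\beta$ preserves cardinalities by (1), and we take $B$ from a nonzero term of $q_\beta=\sum_Bu_{AB}q_\beta$.

In (3), the row relations of $g^X$, the commutation and \eqref{eq:wreath} each involve a single row of $u$. For $i\neq i'$, every term $u_{(X,i),(Y,j)}u_{(X,i'),(Y',j)}$ of $g^X_{ij}g^X_{i'j}$ vanishes, and $\sum_ig^X_{ij}=\sum_Yq_{XY}=1$. Conversely, a product of two elements \eqref{eq:wreath} can be written as $g^X_{ij}q_{XY}q_{X'Y'}g^{X'}_{i'j'}$. This shows that they form a magic matrix respecting the partition.
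\end{proof}

An \emph{$\pI$-matrix} from $\sM$ to $\sN$ is a magic $E(\sM)\times E(\sN)$ matrix such that $u_{AB}=0$ whenever exactly one of $A$ and $B$ is independent. A \emph{$\pC$-matrix} is defined in the same way with circuit tuples. Both notions are stable under transposition. By definition, $\QAut{\pI}{\sM}$ and $\QAut{\pC}{\sM}$ are the universal algebras generated by an $\pI$-matrix and a $\pC$-matrix from $\sM$ to itself. In view of \eqref{eq:known}, we use $\pI$-matrices to study $\QAut{\pB}{\sM}$.

Tuples of length one show that an $\pI$- or $\pC$-matrix is the direct sum of a magic matrix on the loops and a matrix of the same kind from $\sM^\circ$ to $\sN^\circ$. Conversely, every such direct sum satisfies the relations. Therefore
\begin{equation}\label{eq:loops}
\QAut{\pB}{\sM}=\QSn{\Lambda}\ast\QAut{\pB}{\sM^\circ},\qquad
\QAut{\pC}{\sM}=\QSn{\Lambda}\ast\QAut{\pC}{\sM^\circ};
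\end{equation}
compare \cite[Proposition~5.1]{CJSWW}. For loopless matroids, tuples of length two show that $u$ respects the partitions into points. We denote the quotient by $v$ and call it the \emph{point matrix}. If $u$ is an $\pI$-matrix, then $v$ is an $\pI$-matrix from $\ol\sM$ to $\ol\sN$.

\begin{lemma}\label{lem:core}
Let $\sM$ and $\sN$ be loopless, and let $u$ be a magic matrix that respects the points and has central point matrix $v$. The following are equivalent:
\begin{enumerate}
\item $u$ is an $\pI$-matrix;
\item $u$ is a $\pC$-matrix;
\item $v_\beta=0$ unless $\beta$ is induced by an isomorphism $\sM\to\sN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) or (2), and let $v_\beta\neq0$. In the notation of Lemma \ref{lem:partition}(2), the tuples $B$ and $\varphi(A)$ have the same points. So $\varphi$ preserves and reflects independent tuples or circuit tuples, respectively, and is an isomorphism. Conversely, $u_{AB}v_\beta=0$ unless $\beta(\ol A)=\ol B$, so (3) implies (1) and (2).
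\end{proof}

Let $\sM$ be loopless. By Lemmas \ref{lem:partition}(3) and \ref{lem:core}, making $v$ central in $\QAut{\pB}{\sM}$ or in $\QAut{\pC}{\sM}$ gives the same algebra, namely the core \eqref{eq:core}. There, $v_{PQ}$ is the indicator function of $\{\gamma\in W(\sM):\gamma(P)=Q\}$, the matrix $g^P$ generates $\QSn{P}$, and $u$ is given by \eqref{eq:wreath}.

\section{Quantum automorphisms associated to bases}

We begin with simple matroids.

\begin{theorem}\label{thm:simple}
Let $u$ be an $\pI$-matrix between simple matroids $\sM$ and $\sN$. Then $u$ respects the blocks, and rows from different blocks commute. The quotient $q$ is central, and $q_\beta=0$ unless $\beta$ is induced by an isomorphism. In the coordinates \eqref{eq:wreath},
\[
\QAut{\pB}{\sM}\cong C(H(\sM))\otimes\bigotimes_{X\text{ a block}}\QSn{X}.
\]
\end{theorem}

\noindent The proof needs two lemmas. The first extends $u$ to flats. For flats $F$ of $\sM$ and $G$ of $\sN$ of equal rank, choose an ordered basis $A$ of $F$ and put $w_{FG}=\sum_Bu_{AB}$, where $B$ runs over the ordered bases of $G$.

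\begin{lemma}\label{lem:flats}
Let $u$ be an $\pI$-matrix between loopless matroids.
\begin{enumerate}
\item The element $w_{FG}$ does not depend on $A$. For ordered bases $A$ of $F$ and $B$ of $G$, we have $u_{AB}w_{FG}=w_{FG}u_{AB}=u_{AB}$.
\item If exactly one of $c\in F$ and $z\in G$ holds, then $w_{FG}u_{cz}=u_{cz}w_{FG}=0$.
\item For fixed $F$, the $w_{FG}$ are orthogonal idempotents with sum $1$, and $w_{FG}=0$ if $|F|\neq|G|$.
\item If $c\in F$, then $w_{FG}$ commutes with row $c$ of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (2), exactly one of $(A,c)$ and $(B,z)$ is independent. So $u_{AB}u_{cz}=u_{cz}u_{AB}=0$, which gives (2).

Put $p_c=\sum_{z\in G}u_{cz}$. Dependent tuples $B$ contribute nothing to the product
\begin{equation}\label{eq:product}
p_{a_1}\cdots p_{a_k}=w_{FG}.
\end{equation}
By the first paragraph, $u_{AB}p_c=p_cu_{AB}=u_{AB}$ for all $c\in F$. So the product \eqref{eq:product}, formed with any ordered basis of $F$, acts as the identity on both sides of $u_{AB}$. If $w$ and $w'$ are two such products, then $w=ww'=w'$. This proves (1) and idempotence.

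Clearly $\sum_Gw_{FG}=\sum_Bu_{AB}=1$. For $G'\neq G$, choose $z\in G\setminus G'$ and put $s=\sum_{c\in F}u_{cz}$. By (2) we have $w_{FG}s=w_{FG}$ and $sw_{FG'}=0$, so $w_{FG}w_{FG'}=0$. Also by (2), the sum of $w_{FG}u_{cz}$ over $c\in F$ and $z\in G$ equals both $|F|w_{FG}$ and $|G|w_{FG}$. This proves (3).

For (4), choose an ordered basis $(c,A')$ of $F$. Then $w_{FG}u_{cz}$ is the sum of $u_{cx}u_{A'B'}u_{cz}$ over the ordered bases $(x,B')$ of $G$. If it is nonzero, then $z\in G$. In each nonzero term $(B',z)$ is independent, so it is an ordered basis of $G$. Now (1) gives $w_{FG}u_{cz}=w_{FG}u_{cz}w_{FG}$. Reversing all products gives $u_{cz}w_{FG}=w_{FG}u_{cz}w_{FG}$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $u$ be an $\pI$-matrix between simple matroids, and let $L$ be a long line of $\sM$. Then every $w_{LK}$ is central. If $a\in L$ and $c\notin L$, then rows $a$ and $c$ commute.
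\end{lemma}

\begin{proof}
Fix $c\notin L$ and distinct lines $K,K'$ of $\sN$, and put $\xi_t=w_{LK}u_{ct}w_{LK'}$ for $t\in E(\sN)$. By \eqref{eq:test} and Lemma \ref{lem:flats}(4), the first claim follows once we show that all $\xi_t$ vanish. By Lemma \ref{lem:flats}, we may assume $|K|=|L|\geq3$, we have $\xi_t=0$ for $t\in K\cup K'$, and
\begin{equation}\label{eq:sum}
\sum_{t\notin K\cup K'}\xi_t=w_{LK}w_{LK'}=0.
\end{equation}
We isolate the terms of this sum by means of the linear maps
\[
\Phi_{xx'}(f)=\sum_{a\in L}u_{ax}\,f\,u_{ax'}\qquad(x\in K,\ x'\in K').
\]
Let $t\notin K\cup K'$. For $a\in L$, we have $u_{ax}\xi_tu_{ax'}=w_{LK}u_{ax}u_{ct}u_{ax'}w_{LK'}$. Since $(a,c,a)$ is dependent, this vanishes unless $x'\in\cl\{x,t\}$. On the other hand, Lemma \ref{lem:flats}(2) gives
\[
\sum_{x'\in K'}\Phi_{xx'}(\xi_t)=\sum_{a\in L}u_{ax}\xi_t=\xi_t .
\]
The line $\cl\{x,t\}$ meets $K'$ in at most one element. So it does meet $K'$ if $\xi_t\neq0$, and in all cases
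\begin{equation}\label{eq:eigen}
\Phi_{xx'}(\xi_t)=\begin{cases}\xi_t&\text{if }x'\in\cl\{x,t\},\\0&\text{otherwise.}\end{cases}
\end{equation}

Suppose that $\xi_z\neq0$. As $K$ is long, there are distinct $x,y\in K\setminus K'$. Let $x'$ and $y'$ be the elements in which $\cl\{x,z\}$ and $\cl\{y,z\}$ meet $K'$. Apply $\Phi_{xx'}\Phi_{yy'}$ to \eqref{eq:sum}. By \eqref{eq:eigen}, the terms that survive are those with
\[
t\in\cl\{x,x'\}\cap\cl\{y,y'\}=\cl\{x,z\}\cap\cl\{y,z\}=\{z\}.
\]
Thus $\xi_z=0$, a contradiction.

For the second claim, suppose that $u_{ax}u_{cz}u_{ax'}\neq0$ with $x\neq x'$. Then $w_{LK}u_{ax}u_{cz}u_{ax'}\neq0$ for some $K$. As $w_{LK}$ is central, we get $x,x'\in K$ and $z\notin K$. So $(x,z,x')$ is independent, whereas $(a,c,a)$ is not. This is impossible, and \eqref{eq:test} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Let $a\not\approx b$ and $L=\cl\{a,b\}$. We show that rows $a$ and $b$ commute, and that $u_{ax}u_{by}\neq0$ implies $x\not\approx y$.

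\medskip\noindent\textbf{Case 1.} Suppose that $L=\{a,b\}$. If $u_{ax}u_{by}\neq0$, then $K=\cl\{x,y\}$ is a line with $w_{LK}\neq0$. So $K=\{x,y\}$ and $x\not\approx y$. If $u_{ax}u_{by}u_{az}\neq0$, then $z\in K$ and $z\neq y$, so $z=x$. The rows commute by \eqref{eq:test}.

\medskip\noindent\textbf{Case 2.} Suppose that $L$ is long. Then some independent set $S$ distinguishes $a$ and $b$, say with $a\in\cl(S)$ and $b\notin\cl(S)$. The set $S$ misses $L$, since otherwise $L\subseteq\cl(S)$. By Lemma \ref{lem:long}, the rows indexed by $S$ commute with rows $a$ and $b$. Order $S$ as a tuple.

If $u_{ax}u_{by}u_{az}\neq0$, then $u_{ST}u_{ax}u_{by}u_{az}\neq0$ for some independent tuple $T$. We can move $u_{ST}$ next to each of the other three factors, so $x,z\in\cl(T)$ and $y\notin\cl(T)$. For $x\neq z$ this would make $(x,y,z)$ independent. Hence $x=z$, and the rows commute. If $u_{ax}u_{by}\neq0$, we may now take $z=x$. Then $x\notin T$, because $u_{ax}$ commutes with each factor of $u_{ST}$ and $a\notin S$. So $T$ distinguishes $x$ and $y$.

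\medskip
Applying this also to the transpose, we see that $u$ respects the blocks. An entry $q_{XY}$ commutes with the rows in $X$ by Lemma \ref{lem:partition}(1), and with all other rows by what we just proved. So $q$ is central.

Let $q_\beta\neq0$, and take $\varphi$, $A$ and $B$ as in Lemma \ref{lem:partition}(2), with $A$ independent. Then $B$ is independent. The tuples $B$ and $\varphi(A)$ have no repeated entries, so they differ by a permutation that preserves each block. Hence $\varphi(A)$ is independent. The transpose gives the same for $\varphi^{-1}$, so $\varphi$ is an isomorphism.

For $\sN=\sM$, it follows that $q$ and the $g^X$ define a surjection from the tensor product in the theorem onto $\QAut{\pB}{\sM}$. To obtain its inverse, we check that \eqref{eq:wreath} defines an $\pI$-matrix over the tensor product. Suppose that $u_{AB}$ is nonzero at $h\in H(\sM)$, and that one of $A,B$ is independent. Then $h$ maps the block of $a_i$ to that of $b_i$ for all $i$. Each block occurs at most twice, since blocks have rank at most $2$. Factors from different blocks commute, so two factors from the same block can be made adjacent. Thus neither $A$ nor $B$ has a repeated entry. So $B$ is the image of $A$ under a bijection inducing $h$, and every such bijection is an automorphism.
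\end{proof}

Next, let $\sM$ be loopless, and put
\[
\fW(\sM)=\QAut{\pB}{\ol\sM}\,/\,\langle v_{PQ}:|P|\neq|Q|\rangle .
\]
Theorem \ref{thm:simple} makes this algebra explicit. Number each block $X$ of $\ol\sM$ by increasing weight, and let $X_k$ be its set of points of weight $k$. Magic matrices over nonzero algebras are square. So the summand belonging to $h\in H(\ol\sM)$ survives in $\fW(\sM)$ only if $|X_k|=|h(X)_k|$ for all $X$ and $k$, and then each $g^X$ splits according to the weights. If $H'$ is the group of these $h$, we get
\begin{equation}\label{eq:W}
\fW(\sM)\cong C(H')\otimes\bigotimes_X\ \bigast_k\QSn{X_k}.
\end{equation}
Applying Lemma \ref{lem:flats} to $v$ gives elements $w_{FG}\in\fW(\sM)$.

\begin{theorem}\label{thm:bases}
Let $\sM$ be loopless. Then $\QAut{\pB}{\sM}$ is the quotient of $\fW(\sM)\ast\bigast_P\QSn{P}$ by the relations
\begin{equation}\label{eq:rel}
g^P_{ij}\,w_{FG}=w_{FG}\,g^P_{ij}\qquad\text{whenever }P\subseteq F\text{ and }\rank F\leq2 .
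\end{equation}
Here $g^P$ generates $\QSn{P}$, and $u_{(P,i),(Q,j)}=g^P_{ij}v_{PQ}$.
\end{theorem}

\begin{proof}
If $u$ is an $\pI$-matrix, then $u$ and $v$ have the same elements $w_{FG}$ by \eqref{eq:product}. So \eqref{eq:rel} follows from Lemma \ref{lem:flats}(4).

Conversely, assume \eqref{eq:rel}. As $w_{PQ}=v_{PQ}$, the matrix $u$ is magic by Lemma \ref{lem:partition}(3). We first extend \eqref{eq:rel} to flats $F\supseteq P$ of any rank $k\geq3$. Take an ordered basis $(P,P_2,\dots,P_k)$ of $F$, let $L_i$ be the line through $P$ and $P_i$, and put $p_{Q}=\sum_{Q'\subseteq G}v_{QQ'}$. By Lemma \ref{lem:flats}(1),
\[
p_Pp_{P_i}=\sum_{K\subseteq G}w_{L_iK}=p_{P_i}p_P ,
\]
where $K$ runs over lines. By \eqref{eq:product}, $w_{FG}=\prod_{i\geq2}p_Pp_{P_i}$, and this commutes with $g^P$.

Now suppose that $u_{AB}\neq0$, where $A$ and $B$ are independent with closures $F$ and $G$, and that $u_{AB}=u_{AB}w_{FG}$. This holds for the empty tuples. Let $c=(P,i)$ and $z=(Q,j)$ with $|P|=|Q|$. Then
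\[
u_{AB}u_{cz}=u_{AB}\,w_{FG}v_{PQ}\,g^P_{ij}.
\]
By Lemma \ref{lem:flats}(2), this vanishes if exactly one of $(A,c)$ and $(B,z)$ is independent. If both are independent, with closures $F'$ and $G'$, then $w_{FG}v_{PQ}=w_{FG}v_{PQ}w_{F'G'}$ by Lemma \ref{lem:flats}(1). Since $w_{F'G'}$ commutes with $g^P$, we get $u_{AB}u_{cz}=u_{AB}u_{cz}w_{F'G'}$. By induction on the length, corresponding prefixes in a nonzero product become dependent at the same step, if at all. So $u$ is an $\pI$-matrix.
\end{proof}

\section{Quantum automorphisms associated to circuits}

For circuits, the answer is assembled from the cores of the components.

\begin{theorem}\label{thm:circuits}
\begin{enumerate}
\item A $\pC$-matrix between connected loopless matroids has central point matrix. In particular, $\QAut{\pC}{\sM}=\fK(\sM)$ if $\sM$ is connected.
\item Let $\sM$ be loopless with components $\sM_1,\dots,\sM_s$. Then $\QAut{\pC}{\sM}$ is the quotient of $\QSn{s}\ast\bigast_i\fK(\sM_i)$ by the following relations on the generators $q_{ij}$ of $\QSn{s}$: the entry $q_{ij}$ commutes with $\fK(\sM_i)$, and it vanishes unless $\sM_i\cong\sM_j$.
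\end{enumerate}
\end{theorem}

\noindent In the language of \cite{Bichon04}, part (2) describes the free product of the free wreath products $\fK(\sN)\wr_\ast\QSn{m}$, one for each isomorphism type $\sN$ that occurs among the components, where $m$ is its multiplicity.

\begin{lemma}\label{lem:circuit}
Let $u$ be a $\pC$-matrix between loopless matroids. If $a\in P$ and $b$ lie in the same component, then every $v_{PQ}$ commutes with row $b$.
\end{lemma}

\begin{proof}
For $b\in P$ this is Lemma \ref{lem:partition}(1). Otherwise there is a circuit tuple $(a,S,b)$ with $S$ nonempty. By \eqref{eq:test}, it suffices to show that $u_{ax}u_{by}u_{az}=0$ whenever $x$ and $z$ lie in different points.

Suppose not. Then $u_{ax}u_{ST}u_{by}u_{az}\neq0$ for some $T$. Both $(a,S,b)$ and $(S,b,a)$ are circuit tuples, so $C_1=T\cup\{y,x\}$ and $C_2=T\cup\{y,z\}$ are circuits, listed without repetition. A circuit in $C_1\cup C_2$ that omits an element of $T\cup\{y\}$ contains both $x$ and $z$, as it is not a proper subset of $C_1$ or $C_2$.

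Eliminating $y$ from $C_1$ and $C_2$ gives a circuit $C_3\subseteq T\cup\{x,z\}$. It contains some $t\in T$, because $x$ and $z$ are not parallel. Strong elimination of $t$ from $C_1$ and $C_3$ gives a circuit that contains $y$ and omits $t$. This circuit also contains $x$ and $z$, so there is a circuit tuple $(x,y,z,B')$. No tuple $(a,b,a,A')$ is a circuit tuple, and therefore
\[
u_{ax}u_{by}u_{az}=\sum_{A'}u_{ax}u_{by}u_{az}u_{A'B'}=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circuits}]
Part (1) follows from Lemma \ref{lem:circuit}. For (2), let $u$ be a $\pC$-matrix between any two loopless matroids. If $a$ and $b$ lie in one component, then $(a,b)$ extends to a circuit tuple $(a,b,A')$. Multiplying $u_{ax}u_{by}$ by $\sum_{B'}u_{A'B'}$ shows that it vanishes unless $x$ and $y$ lie in one component. Together with the transposed statement, this says that $u$ respects the components. Let $q$ be the quotient.

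Suppose that a magic matrix respects the components, that $u_{AB}\neq0$, and that $A$ or $B$ is a circuit tuple. Looking at consecutive factors, we see that each of $A$ and $B$ lies in a single component. So such a matrix is a $\pC$-matrix if and only if, for all $i$ and $j$, its submatrix for the components $i$ and $j$ is a $\pC$-matrix over $q_{ij}Rq_{ij}$. By (1) and Lemma \ref{lem:core}, we then have
\begin{equation}\label{eq:components}
q_{ij}=0\quad\text{unless the components $i$ and $j$ are isomorphic.}
\end{equation}

Now take both matroids to be $\sM$. Number the elements of the components so that the numberings give isomorphisms between isomorphic components, and use the coordinates \eqref{eq:wreath}. The submatrix for $i$ and $j$ is $g^iq_{ij}$, and $\sum_jq_{ij}=1$. So these submatrices are $\pC$-matrices for all $j$ if and only if $g^i$ is a $\pC$-matrix of $\sM_i$. Part (1) finishes the proof.
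\end{proof}

\section{Comparing the axiom systems}

We now find out when each of the two quantum groups is larger than the core.

\begin{theorem}\label{thm:compare}
Let $\sM$ be a loopless matroid. Then:
\begin{enumerate}
\item $\QAut{\pB}{\sM}\cap\QAut{\pC}{\sM}=\fK(\sM)$;
\item $\QAut{\pB}{\sM}=\fK(\sM)$ if and only if $\sM$ has no perspective pair;
\item $\QAut{\pC}{\sM}=\fK(\sM)$ if and only if $\sM$ has no separated pair.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:model}
A perspective pair gives rise to an $\pI$-matrix of $\sM$ whose point matrix is not central. A separated pair gives rise to such a $\pC$-matrix.
\end{lemma}

\begin{proof}
In both cases $\sigma$ and $\tau$ have disjoint supports. Take noncommuting projections $p,p'\in\C^{2\times2}$. If $\sigma$ moves $e$, put $u_{e,\sigma(e)}=p$ and $u_{ee}=1-p$. If $\tau$ moves $e$, put $u_{e,\tau(e)}=p'$ and $u_{ee}=1-p'$. The remaining diagonal entries are $1$, and all other entries are $0$. This matrix is magic. If $\tau$ moves the point $P$, then $\sum_{x\in P}u_{ex}=1-p'$ for $e\in P$, and this element is not central.

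The transpose of $u$ belongs to $(\sigma^{-1},\tau^{-1})$, which is a pair of the same kind. So we only need to show that $B$ is independent, or a circuit tuple, when $A$ is and $u_{AB}\neq0$. If $A$ misses one of the two supports, then $B$ is $A$, $\sigma(A)$ or $\tau(A)$. This settles separated pairs, since a circuit tuple lies in one component.

Let the pair be perspective, with $\sigma=(a\;b)$, and let the independent tuple $A$ meet both supports. The rank condition prevents $A$ from containing both $a$ and $b$. Say it contains $a$. Replacing $B$ by $\sigma(B)$ if necessary, we may assume that the corresponding entry of $B$ is $a$. Then $B$ arises from $A$ by replacing some entries $e$ by $\tau(e)$. For these, $\{a,e\}$ and its image $\{a,\tau(e)\}$ are independent, and the rank condition gives $\cl\{a,e\}=\cl\{a,\tau(e)\}$. So $\cl(B)=\cl(A)$, and $B$ is independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
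Recall that a quotient of $\QAut{\pB}{\sM}$ or $\QAut{\pC}{\sM}$ is a quotient of $\fK(\sM)$ exactly when $v$ is central in it. So Lemma \ref{lem:model} gives the ``only if'' parts of (2) and (3).

\medskip\noindent(1) Let $u$ be both an $\pI$-matrix and a $\pC$-matrix. By Lemma \ref{lem:circuit} and \eqref{eq:test}, it suffices to show that $u_{ax}u_{by}u_{az}=0$ when $a,b$ lie in different components and $x,z$ lie in different points. If this product were nonzero, the component of $y$ would contain neither $x$ nor $z$. Then $(x,y,z)$ would be independent, which is impossible.

\medskip\noindent(2) Assume that there is no perspective pair. We claim that $\fW(\sM)$ is commutative. Otherwise, by \eqref{eq:W}, some block of $\ol\sM$ contains distinct points $P,P',Q,Q'$ with $|P|=|P'|$ and $|Q|=|Q'|$. Let $\tau$ be a lift of $(Q\;Q')$ supported on $Q\cup Q'$. Let $\{a,b\}=P\cup P'$ if $|P|=1$, and let $a,b$ be two elements of $P$ otherwise. The block has rank $2$, so $((a\;b),\tau)$ is perspective, a contradiction.

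Thus $\fW(\sM)=C(W(\sM))$, and $w_{FG}$ is the indicator function of $\{\gamma:\gamma(F)=G\}$. Let $P$ be a point with two elements $a$ and $b$. A nontrivial element of $W(\sM)$ that fixes $P$ and every line through $P$ would lift to a $\tau$ with $((a\;b),\tau)$ perspective. Hence the functions $w_{FG}$ in \eqref{eq:rel} separate the elements of $W(\sM)$, and so they generate $C(W(\sM))$. Therefore $g^P$ commutes with $v$. This is trivially true for $|P|=1$ as well, so $v$ is central.

\medskip\noindent(3) Assume that there is no separated pair, and use the notation from the proof of Theorem \ref{thm:circuits}. The nonzero entries of $v$ have the form $v^i_{PQ}q_{ij}$, where $v^i$ is the point matrix of $g^i$. By \eqref{eq:core}, $v^i$ is the identity matrix if $W(\sM_i)$ is trivial, and so is $g^i$ if $\Aut(\sM_i)$ is trivial.

Suppose first that some $W(\sM_i)$ is nontrivial, say for $i=1$. Then $\sM_2\oplus\dots\oplus\sM_s$ has no nontrivial automorphism, and so no two of $\sM_1,\dots,\sM_s$ are isomorphic. Hence $q,g^2,\dots,g^s$ are identity matrices, and $v$ is central.

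Now suppose that all $W(\sM_i)$ are trivial. We must show that $q$ is central. This is clear if no two components are isomorphic, so let $\sM_1\cong\sM_2$. Exchanging these two moves a point, so $\sM_3\oplus\dots\oplus\sM_s$ has no nontrivial automorphism. Thus $\sM_3,\dots,\sM_s$ are pairwise nonisomorphic, and $g^3,\dots,g^s$ are identity matrices. If one of these components is isomorphic to $\sM_1$, then all $g^i$ are identity matrices and the whole algebra is the commutative algebra $\QSn{3}$. If none is, then the entries of $q$ are spanned by $1$ and $q_{11}=q_{22}$, which commutes with $g^1$ and $g^2$.
\end{proof}

\begin{proof}[Proof of the main theorem]
By \eqref{eq:loops}, we may assume that $\sM$ is loopless. The formula for the intersection and the two equivalences in (1) and (2) follow from Theorem \ref{thm:compare} and \eqref{eq:known}.

A connected matroid has no separated pair. The disconnected simple matroids of rank $3$ are $\sU_{3,3}$ and $\sU_{1,1}\oplus\sU_{2,n}$ with $n\geq3$. The first has too few elements for a separated pair, and in the second every nontrivial automorphism moves an element of $\sU_{2,n}$. This completes (1). It also gives (4), since $\fK(\sM)=C(\Aut(\sM))$ for simple $\sM$. Finally, (3) follows from Theorem \ref{thm:simple}, because $\QSn{X}$ is noncommutative exactly when $|X|\geq4$.
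\end{proof}

\begin{corollary}\label{cor:comm}
Consider the following two conditions on a matroid $\sM$.
\begin{enumerate}
\item[(a)] At most one point has more than one element, and no point has more than three.
\item[(b)] Either $|\Lambda|\leq1$, or $|\Lambda|\leq3$ and $\Aut(\sM^\circ)$ is trivial.
\end{enumerate}
Then $\QAut{\pB}{\sM}$ is commutative if and only if {\rm(a)} and {\rm(b)} hold and $\sM^\circ$ has no perspective pair. Likewise, $\QAut{\pC}{\sM}$ is commutative if and only if {\rm(a)} and {\rm(b)} hold and $\sM^\circ$ has no separated pair. In particular, both properties are decidable.
\end{corollary}

\begin{proof}
Either quantum group is commutative if and only if it equals $\fK(\sM)$ and $\fK(\sM)$ is commutative. Each free factor in \eqref{eq:core} is either $\C$ or surjects onto $\C^2$, and $\C^2\ast\C^2$ is noncommutative. So $\fK(\sM)$ is commutative exactly when (a) and (b) hold. Now apply Theorem \ref{thm:compare}. All the conditions are finite checks.
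\end{proof}

\begin{example}
The Fano matroid, for which the computations of \cite{CJSWW} did not terminate, is simple and connected and has no line with four elements. So all four of its quantum automorphism groups are commutative. The matroid $\sU_{2,4}\oplus\sU_{2,3}$ has pairs of both kinds, so its bases and circuits quantum groups are incomparable.

Next, take the cycle matroid of $K_4$ and double the edge $12$ to a parallel pair $a,b$. Exchanging the vertices $1$ and $2$ gives an automorphism $\tau$ with $((a\;b),\tau)$ perspective. Here $\QAut{\pC}{\sM}$ is commutative and $\QAut{\pB}{\sM}$ is not.
\end{example}

\section{Quantum isomorphisms and Lov\'asz's theorem}\label{sec:iso}

Man\v{c}inska and Roberson \cite{MR} characterized quantum isomorphism of graphs by counting homomorphisms from planar graphs, and \cite[Question~6.6]{CJSWW} asks for a matroidal analog. For the relations that define $\QAut{\pI}{\sM}$ and $\QAut{\pC}{\sM}$, no new equivalence relation appears.

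\begin{theorem}\label{thm:iso}
If there is an $\pI$-matrix or a $\pC$-matrix from $\sM$ to $\sN$ over a nonzero algebra, then $\sM\cong\sN$.
\end{theorem}

\begin{proof}
We use repeatedly that magic matrices over nonzero algebras are square. First, $\sM$ and $\sN$ have equally many loops, so we may assume that they have none. For a $\pC$-matrix, \eqref{eq:components} shows that each isomorphism type occurs equally often among the components of $\sM$ and of $\sN$.

For an $\pI$-matrix, apply Theorem \ref{thm:simple} to $v$ and choose $\beta$ with $q_\beta\neq0$. Over $q_\beta Rq_\beta$, the matrix $q_\beta v$ restricts to a magic matrix on $X\times\beta(X)$ for each block $X$. Its entries vanish between points of different weights. So $X$ and $\beta(X)$ have equally many points of each weight, and $\beta$ is induced by a weight-preserving bijection. This is an isomorphism $\ol\sM\to\ol\sN$, and it lifts to $\sM\to\sN$.
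\end{proof}

\noindent So these two notions of quantum isomorphism are characterized by the same counts of strong maps that characterize isomorphism in \cite[Theorem~6.3]{CJSWW}.

The games of \cite{CSW} lead to further notions. Let $\pS$ assign to each matroid a family of subsets, and assume that $\pS$ \emph{covers} $\sM$ and $\sN$, meaning that every element lies in some member. A \emph{pointed set} is a pair $(S,a)$ with $a\in S\in\pS$. The pointed sets are partitioned in two ways, by $S$ and by $a$. A perfect quantum commuting strategy for the $(\sM,\sN,\pS)$ game yields a magic matrix $U$ over a nonzero algebra, indexed by the pointed sets of $\sM$ and $\sN$, that respects both partitions \cite{CSW}.

\begin{theorem}\label{thm:games}
Let $\pS$ be the independent sets, bases, circuits, flats or hyperplanes. Let $\sM$ and $\sN$ have rank at least $2$ and be covered by $\pS$. If a matrix $U$ as above exists, then $\sM\cong\sN$.
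\end{theorem}

\begin{proof}
The two quotients of $U$ are a magic matrix $u$ on the ground sets and a magic matrix $w$ on the nonempty members of $\pS$. So both matroids have the same number $n$ of nonempty members. If $a\in S$ or $x\in T$, then $u_{ax}$ and $w_{ST}$ are sums of entries from a single row or column of $U$. Hence they commute, and their product is $0$ unless both $a\in S$ and $x\in T$.

For a nonempty tuple $A$, let $h(A)$ be the number of members of $\pS$ that contain all its entries. The sum of $u_{AB}w_{ST}$ over $S\supseteq A$ and $T\supseteq B$ does not change if we drop either one of the two restrictions. So it equals both $h(A)u_{AB}$ and $h(B)u_{AB}$. Thus
\begin{equation}\label{eq:count}
u_{AB}\neq0\quad\Longrightarrow\quad h(A)=h(B).
\end{equation}

\noindent\textbf{Flats and hyperplanes.} A tuple is independent if and only if $h(a_1)<n$ and $h$ strictly decreases along its nonempty prefixes. So $u$ is an $\pI$-matrix by \eqref{eq:count}, and Theorem \ref{thm:iso} applies.

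\medskip\noindent\textbf{Independent sets and bases.} For independent sets, $A$ is independent if and only if $h(A)>0$ and $h$ strictly decreases along its nonempty prefixes. So again $u$ is an $\pI$-matrix. For bases, the same test works for tuples without coloops, and the coloops are the elements with $h(a)=n$. So $u$ is the direct sum of a magic matrix on the coloops and an $\pI$-matrix on the remaining elements. In both cases Theorem \ref{thm:iso} gives $\sM\cong\sN$.

\medskip\noindent\textbf{Circuits.} Two elements lie in one component if and only if $h(a,b)>0$. So $u$ respects the components, and its submatrices inherit \eqref{eq:count}. As in the proof of Theorem \ref{thm:iso}, it suffices to treat connected matroids. The matrix $u$ also respects the series classes, that is, the classes of elements lying in the same circuits, because these are given by $h(a)=h(a,b)=h(b)$. We claim that the quotient $q$ for the series classes is central.

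Let $u_{ax}u_{by}u_{az}\neq0$. Then $h(x,y)$, $h(y,z)$ and $h(x,y,z)$ all equal $h(a,b)>0$. So some circuit $C$ contains $x,y,z$, and every circuit through $y$ contains both or neither of $x,z$. Suppose that a circuit $D$ contains $z$ but not $x$. Then $y\notin D$, and strong elimination gives a circuit $C'$ with $y\in C'\subseteq(C\cup D)\setminus\{z\}$. It omits $x$, and it meets $D$ because $C'\not\subseteq C$. So $y$ and $z$ lie in a common circuit of $\sN\setminus x$, a contradiction. By symmetry, $x$ and $z$ are in series, and the claim follows from \eqref{eq:test}.

Choose $q_\beta\neq0$ and $\varphi$ as in Lemma \ref{lem:partition}(2). Since $h$ depends only on the series classes of the entries, \eqref{eq:count} gives $h(\varphi(A))=h(A)$ for all $A$. The circuits are the maximal sets with $h>0$, so $\varphi$ is an isomorphism.
\end{proof}

Our last application concerns graphs. Schmidt \cite{SchmidtDT} showed that the incidence graph of the Fano plane has no quantum symmetry. Banica \cite{Banica} asked whether incidence graphs of non-Desarguesian planes are quantum homogeneous. By the next theorem, this can happen only if they are vertex-transitive.

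\begin{theorem}
The incidence graph of a finite projective plane has no quantum symmetry.
\end{theorem}

\begin{proof}
Banica's quantum automorphism group is generated by a magic matrix $U$ such that $U_{ax}U_{by}=0$ whenever exactly one of $ab$ and $xy$ is an edge. Two vertices lie on the same side of the bipartition if and only if they have a common neighbor. Inserting the row or column of such a neighbor shows that $U$ respects the bipartition. The quotient is a $2\times2$ magic matrix, so it is central, and it splits the algebra into two summands. In each summand, $U$ consists of a magic matrix $u$ from the points of the plane $\Pi$ to the points of a plane $\Pi'$, and a magic matrix $w$ between their lines. Here $\Pi'$ is $\Pi$ or its dual.

Let $a\in L$ and $x\neq x'$. The product $u_{ax}w_{LK}u_{ax'}$ vanishes unless $K$ is the line through $x$ and $x'$, and its sum over all $K$ is $0$. So it always vanishes, and $w_{LK}$ commutes with row $a$; compare \cite{SchmidtDT}. For distinct $a,b\in L$ and distinct $x,y\in K$, we obtain
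\[
u_{ax}u_{by}=u_{ax}w_{LK}u_{by}=u_{ax}u_{by}w_{LK}.
\]
Therefore $u_{ax}u_{by}u_{cz}=0$ if exactly one of $c\in L$ and $z\in K$ holds. So $u$ is an $\pI$-matrix between the rank $3$ matroids of $\Pi$ and $\Pi'$. The same formula gives $w_{LK}=\sum_{x,y\in K}u_{ax}u_{by}$.

A projective plane has no clones, since two further points on a line through $a$ that misses $b$ distinguish $a$ and $b$. So the entries of $u$ commute by Theorem \ref{thm:simple}, and they generate the summand.
\end{proof}

The game played with nonbases is not covered by Theorem \ref{thm:games}, and for that game there are quantum isomorphic matroids that are not isomorphic \cite{CSW}. We leave this case open.

\begin{question}
Is quantum isomorphism for the nonbases game characterized by counts of maps between matroids?
\end{question}

\end{document}
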